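\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Analyticity of canonical systems]{Canonical systems whose $m$ function is holomorphic at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remling and Zeng showed that a non-trivial canonical system is analytic in a strip if its $m$ function continues holomorphically to a neighborhood of infinity, with values in the upper half plane. We give a short proof, with explicit constants, from the Riccati equation and the Schwarz lemma. It uses no inverse spectral theory.
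\end{abstract}
\maketitle

\section{Introduction}
This paper gives an elementary proof of a theorem of Remling and Zeng \cite{RZ} about \textit{canonical systems}
\begin{equation}
\label{can}
Ju'(x)=-zH(x)u(x),\quad x\ge 0,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
The coefficient $H(x)\ge 0$ is a measurable real $2\times 2$ matrix function with $\tr H(x)=1$, and changes on null sets are ignored. The trivial examples are the constant rank one projections $H\equiv P_\alpha$, where $P_\alpha$ projects onto $(\cos\alpha,\sin\alpha)^t$.

Other normalizations arise from a change of variable. If $\xi:[0,\infty)\to[0,L)$ is a locally absolutely continuous bijection with $\xi'>0$ almost everywhere, then $\widetilde H(\xi(x))=H(x)/\xi'(x)$ defines a \textit{version} of $H$ on $[0,L)$. Solutions are merely reparametrized, and the integrals $\int u^*Hu$ and $\int\tr H$ keep their values.

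We need only the definition of the $m$ function and its basic property \cite[Chapter 3]{Rembook}. For $z$ in the upper half plane $\C^+$, equation \eqref{can} has a solution $u\ne0$ with $\int_0^\infty u^*Hu<\infty$, unique up to a factor. The $m$ \textit{function} $m(z)=u_1(0)/u_2(0)$ maps $\C^+$ holomorphically to $\overline{\C^+}=\C^+\cup\R\cup\{\infty\}$. Applied to the shifted systems $H(x+\cdot)$, this says that the square integrable solution satisfies
\begin{equation}
\label{weyl}
\Im u_1(x)\overline{u_2(x)}\ge 0\qquad (x\ge 0,\ z\in\C^+).
\end{equation}

We work in the variable $w=-1/z$ and write $D_r=\{|w|<r\}$.
\begin{Hypothesis}
\label{H1}
For some $r>0$, there is a holomorphic map $M:D_r\to\overline{\C^+}$ with $M(w)=m(-1/w)$ on $D_r\cap\C^+$.
\end{Hypothesis}
The motivating examples are the right halves of whole line systems that are reflectionless outside a compact set; see \cite{HMcBR} and \cite[Section 1]{RZ}. The following is \cite[Theorem 1.3]{RZ}, with values supplied for its two constants.
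\begin{Theorem}
\label{T1}
Assume Hypothesis \ref{H1}. Unless $H\equiv P_\alpha$, there is a version of $H$ on $[0,\infty)$ with $\det H(x)=1$ for all $x\ge0$. This version is real analytic, it continues holomorphically to
\[
\Sigma=\{\zeta\in\C: |\zeta-x|<r/20\text{ for some }x\ge 0\},
\]
and it satisfies
\begin{equation}
\label{bound}
\|H^{-1/2}(x)H'(x)H^{-1/2}(x)\|\le 4/r\qquad(x\ge 0).
\end{equation}
\end{Theorem}

The only earlier proof that we know is the one in \cite{RZ}, and it has two substantial parts. First, $H$ is reduced to a Dirac equation by means of an inverse spectral theorem from \cite{Zeng} and de~Branges's uniqueness theorem. Second, following a method of Marchenko \cite{Mar} in the form given in \cite{HMcBR}, the Riccati equation is expanded in powers of $w$. This produces a doubly indexed recursion, which is majorized by the solution of a partial differential equation.

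Both parts can be avoided. The Riccati equation of \eqref{can} itself, evaluated at $w=0$, expresses $H(x)$ through the value at infinity of the shifted $m$ function. This replaces the inverse theory. After that, the Riccati equation is a quadratic ordinary differential equation in the disk algebra, because the operator $g\mapsto (g-g(0))/w$ is bounded there. A one line induction then estimates all derivatives.

Several ingredients have earlier sources. Lemma \ref{L1} is an argument from \cite[Section 5]{RZ}, and \eqref{ode} is the Riccati equation that is obtained there from the Dirac equation and then expanded. That the high energy limits of the shifted $m$ functions determine the coefficient is known for arbitrary canonical systems, by deeper arguments; see \cite[Theorem 3.1]{EKT} and \cite[Proposition 1.10]{BLY}. The final induction is the classical one for analytic differential equations. We prove everything that we use from this list.

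Sections 2 and 3 contain the proof of Theorem \ref{T1}. Section 4, which is not needed for it, derives the corresponding statements on Dirac operators and finds the best constant in \eqref{bound}.

\section{The shifted $m$ functions}
Every solution of \eqref{can} satisfies
\begin{equation}
\label{green}
(\Im u_1\overline{u_2})'=-(\Im z)\,u^*Hu .
\end{equation}
Suppose that $m(z)\in\R\cup\{\infty\}$ for some $z\in\C^+$. For the square integrable solution, $\Im u_1\overline{u_2}$ then starts at $0$, is non-increasing by \eqref{green}, and is non-negative by \eqref{weyl}. Hence $Hu=0$ almost everywhere. So $u$ is a constant multiple of a real vector, and $H\equiv P_\alpha$.

We exclude this case from now on. Then $M$ takes some of its values in $\C^+$, and thus all of them, by the open mapping theorem.

Let $G=D_r$. (In Section 4, we will use that the next lemma holds, with the same proof, for any domain $D_r\subseteq G\subseteq\C$ that carries a holomorphic $M:G\to\C^+$ with $M(w)=m(-1/w)$ on $G\cap\C^+$.) For $w\in G\setminus\{0\}$, let $u(x,w)$ solve \eqref{can} with $z=-1/w$ and $u(0,w)=(M(w),1)^t$, and put
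\[
M_x(w)=u_1(x,w)/u_2(x,w).
\]
\begin{Lemma}
\label{L1}
For each $x\ge0$, $M_x$ extends to a holomorphic map $G\to\C^+$.
\end{Lemma}
\begin{proof}
If $\Im w\le 0$, then $\Im u_1\overline{u_2}$ is positive at $0$ and non-decreasing by \eqref{green}, so $M_x(w)\in\C^+$. If $\Im w>0$, then $u$ is the square integrable solution, so $M_x(w)\in\overline{\C^+}$ by \eqref{weyl}. Therefore $(M_x-i)/(M_x+i)$ is holomorphic and bounded by $1$ on $G\setminus\{0\}$, and its singularity at $0$ is removable. Its modulus is less than $1$ somewhere, hence everywhere.
\end{proof}

Let $\mathcal A$ be the Banach algebra of functions that are continuous on $|w|\le r/2$ and holomorphic inside, with the maximum norm. Since $M_x(w)$ is jointly continuous on $[0,\infty)\times\{|w|=r/2\}$, the maximum principle shows that $x\mapsto M_x$ is a continuous map into $\mathcal A$. In particular,
\[
a(x)=c(x)+ib(x):=M_x(0)
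\]
is continuous, and $b>0$.

Differentiating the quotient $u_1/u_2$ gives the \textit{Riccati equation}
\begin{equation}
\label{ric}
w\,\partial_xM_x(w)=Q_x(M_x(w))\qquad(w\ne0),
\end{equation}
where $Q_x(\zeta)=H_{11}(x)\zeta^2+2H_{12}(x)\zeta+H_{22}(x)$.
\begin{Lemma}
\label{L2}
We have $\det H>0$ almost everywhere, and $H/\sqrt{\det H}$ agrees almost everywhere with
\begin{equation}
\label{Hform}
\frac1b\begin{pmatrix}1&-c\\-c&b^2+c^2\end{pmatrix}.
\end{equation}
\end{Lemma}
\begin{proof}
Integrate \eqref{ric} over $[0,x]$ and let $w\to0$. By bounded convergence, $\int_0^xQ_t(a(t))\,dt=0$ for all $x$. So, for almost every $x$, the non-zero real polynomial $Q_x$ vanishes at the non-real point $a(x)$. This forces $Q_x(\zeta)=H_{11}(\zeta-a)(\zeta-\overline a)$ with $H_{11}>0$. In other words, $H$ is a positive multiple of \eqref{Hform}, and that matrix has determinant $1$.
\end{proof}

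\section{Proof of Theorem \ref{T1}}
By Lemma \ref{L2}, we may use $\xi(x)=\int_0^x\sqrt{\det H(t)}\,dt$ as a new variable, which we call $x$ again. Now $H$ \textit{equals} \eqref{Hform} on an interval $[0,L)$ with $\int_0^L\tr H=\infty$, and \eqref{ric} holds with $Q_x(\zeta)=(\zeta-a)(\zeta-\overline a)/b$. We will see shortly that $L=\infty$.

Put $\kappa=4/r$. The backward shift
\[
(Sg)(w)=\frac{g(w)-g(0)}{w}
\]
acts on $\mathcal A$, and estimating on $|w|=r/2$ gives $\|S\|\le\kappa$. Define
\[
f_x=SM_x/b(x),\qquad\gamma(x)=f_x(0),
\]
so that $M_x=a+bwf_x$. A prime will denote the derivative with respect to $x$.
\begin{Lemma}
\label{L3}
We have $\|f_x\|\le\kappa$ and $|\gamma(x)|\le 2/r$. The maps $a:[0,L)\to\C$ and $f:[0,L)\to\mathcal A$ are smooth, and
\begin{gather}
\label{bc}
b'=2b\Re\gamma,\qquad c'=-2b\Im\gamma,\\
\label{ode}
f'=f^2-2(\Re\gamma)f+2iSf .
\end{gather}
\end{Lemma}
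\begin{proof}
By Lemma \ref{L1}, the function
\begin{equation}
\label{schur}
\frac{M_x-a}{M_x-\overline a}=\frac{wf_x}{wf_x+2i}
\end{equation}
maps $D_r$ to the unit disk, and it vanishes at $0$. The Schwarz lemma gives $r|f_x|\le|wf_x+2i|$. Thus $|f_x(w)|\le 2/(r-|w|)$, which contains both bounds.

Equation \eqref{ric} now reads
\[
M_x'=b\,(wf_x^2+2if_x).
\]
The right-hand side is a continuous function of $x$ with values in $\mathcal A$. The integrated form of the equation holds for every $w\ne0$, so it holds in $\mathcal A$. Hence $M_x$, and with it $a$ and $f_x$, is continuously differentiable in norm. Evaluating at $w=0$ gives $a'=2ib\gamma$, which is \eqref{bc}. Applying $S$ gives $(bf)'=b(f^2+2iSf)$, which is \eqref{ode}. The right-hand side of \eqref{ode} is the sum of a bounded real quadratic map and a bounded linear map of $f$. So $f$ is smooth, and then $a$ is too.
\end{proof}

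\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L3}, $|b'|,|c'|\le\kappa b$. So $b$, $1/b$, $c$, and therefore $H$, are bounded on bounded subsets of $[0,L)$. Since $\int_0^L\tr H=\infty$, it follows that $L=\infty$.

The symmetric matrix $K=H^{-1/2}H'H^{-1/2}$ has trace $(\log\det H)'=0$. From \eqref{Hform} and \eqref{bc}, its determinant is
\[
\det H'=-(b'^2+c'^2)/b^2=-4|\gamma|^2 .
\]
Therefore
\begin{equation}
\label{K}
\|K(x)\|=2|\gamma(x)|\le 4/r ,
\end{equation}
and this is \eqref{bound}.

Next, we claim that
\begin{equation}
\label{der}
\|f_x^{(n)}\|\le\kappa(5\kappa)^n n!\qquad(n\ge0,\ x\ge0).
\end{equation}
Lemma \ref{L3} covers $n=0$. If \eqref{der} holds up to order $n$, we differentiate \eqref{ode} $n$ times and use $|\gamma^{(j)}|\le\|f^{(j)}\|$ to obtain
\begin{align*}
\|f^{(n+1)}\|&\le 3\sum_{j=0}^n\binom nj\|f^{(j)}\|\,\|f^{(n-j)}\|+2\kappa\|f^{(n)}\|\\
&\le\bigl(3(n+1)+2\bigr)\kappa^2(5\kappa)^nn!\le\kappa(5\kappa)^{n+1}(n+1)! .
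\end{align*}
This proves \eqref{der}.

By \eqref{der} and Taylor's theorem, the Taylor series of $\Re\gamma$ and $\Im\gamma$ about any $x\ge0$ converge on the disk of radius $1/(5\kappa)=r/20$ and represent these functions on its intersection with $[0,\infty)$. The series agree where the disks overlap, so they continue $\Re\gamma$ and $\Im\gamma$ holomorphically to the convex set $\Sigma$. Finally, \eqref{bc} gives
\[
b(x)=b(0)\exp\Bigl(2\int_0^x\Re\gamma\Bigr),\qquad c(x)=c(0)-2\int_0^xb\Im\gamma .
\]
Hence $b$, $1/b$ and $c$ continue holomorphically to $\Sigma$, and by \eqref{Hform} so does $H$.
\end{proof}

\section{Dirac operators and sharp bounds}
Consider a Dirac equation $Jy'+Wy=-zy$ on $[0,\infty)$. By a \textit{Dirac potential} we mean a locally integrable, real symmetric $W$ with $\tr W=0$. Let $T'=JWT$, $T(0)=1$, so that $\det T=1$. The substitution $y=Tu$ leads to \eqref{can} with coefficient $T^tT$, and it preserves the $m$ function because $y^*y=u^*T^tTu$. We say that $H$ \textit{comes from} $W$ if $T^tT$ is a version of $H$.

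The next statement contains \cite[Theorem 5.1]{RZ} and the half line form of \cite[Theorem 3.2]{RZ}. The latter is the step for which \cite{RZ} relies on inverse spectral theory.
\begin{Corollary}
\label{C1}
Assume Hypothesis \ref{H1}. Then $H$ comes from a Dirac potential if and only if $M(0)=i$. In this case the potential is unique, and
\begin{equation}
\label{W}
W_{12}(x)+iW_{11}(x)=\gamma(x)\exp\Bigl(-2i\int_0^x\Im\gamma\Bigr).
\end{equation}
It continues holomorphically to $\Sigma$, and $\|W^{(n)}(x)\|\le C(n,r)$ for all $n\ge0$, $x\ge0$.
\end{Corollary}
\begin{proof}
Both conditions exclude $H\equiv P_\alpha$. Only one version of $H$ has determinant $1$, so the question is whether \eqref{Hform} is of the form $T^tT$. Evaluation at $x=0$ shows that $a(0)=i$ is necessary. Assume this, write $\gamma=q+ip$, and let
\[
B=b^{-1/2}\begin{pmatrix}1&-c\\0&b\end{pmatrix},\qquad V=\begin{pmatrix}0&q\\q&-2p\end{pmatrix}.
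\]
Then $B(0)=1$, $B^tB=H$, and $-JB'B^{-1}=V$ by \eqref{bc}. The locally absolutely continuous real $T$ with $T(0)=1$ and $T^tT=H$ are exactly the functions $T=e^{\theta J}B$, with $\theta$ real, locally absolutely continuous, and $\theta(0)=0$. For these,
\[
W=-JT'T^{-1}=\theta'+e^{\theta J}Ve^{-\theta J}
\]
is symmetric, and its trace vanishes precisely when $\theta'=p$. Multiplying out gives \eqref{W}. The remaining claims follow from \eqref{der} and the continuations of $p$ and $q$.
\end{proof}

To obtain sharp constants, we apply the Schwarz lemma on a larger domain. Let $G\ne\C$ be a simply connected domain of the kind described before Lemma \ref{L1}. Its \textit{conformal radius} is $\rho=|\psi'(0)|$, where $\psi$ maps $D_1$ conformally onto $G$ with $\psi(0)=0$.
\begin{Corollary}
\label{C2}
For all $x\ge0$, we have $\|H^{-1/2}H'H^{-1/2}\|\le4/\rho$ and, if $M(0)=i$, also $\|W\|\le2/\rho$. Equality holds at $x$ if and only if $M_x$ maps $G$ conformally onto $\C^+$.
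\end{Corollary}
\begin{proof}
By Lemma \ref{L1}, the function \eqref{schur} maps $G$ to the unit disk, and its derivative at $w=0$ is $\gamma/(2i)$. The Schwarz lemma for its composition with $\psi$ gives $|\gamma|\le2/\rho$, with the stated case of equality. Now use \eqref{K} and $\|W\|=|\gamma|$.
\end{proof}

We close with two choices of $G$. Under Hypothesis \ref{H1} alone, with $H\not\equiv P_\alpha$, we can take $G=D_r\cup\C^+$. The function
\[
\Phi(w)=\Bigl(i\,\frac{r+w}{r-w}\Bigr)^{2/3}
\]
maps this set conformally onto $\C^+$, so $\rho=2\Im\Phi(0)/|\Phi'(0)|=3\sqrt3\,r/4$. Thus the constant $4/r$ in \eqref{bound} can be lowered to $16/(3\sqrt3\,r)$. It cannot be lowered further. Indeed, by de~Branges's theorem \cite[Theorem 5.1]{Rembook}, every holomorphic map $\C^+\to\overline{\C^+}$ is an $m$ function, and $m(z)=\Phi(-1/z)$ gives equality at $x=0$.

For the right half of a non-trivial system that is reflectionless on $\R\setminus[-1,1]$, we can take $G=\C\setminus\{w\in\R:|w|\ge1\}$; see \cite[Section 3]{RZ}. Here $\psi(\zeta)=2\zeta/(1+\zeta^2)$ and $\rho=2$. We recover, on $x\ge 0$, the sharp inequalities $\|W\|\le1$ and $\|H^{-1/2}H'H^{-1/2}\|\le2$ of \cite[Theorems 4.1, 6.3]{RZ}. For a sharp bound on reflectionless Dirac operators with several gaps, obtained by a different method, see \cite{RemKrein}.

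\begin{thebibliography}{10}
\bibitem{BLY} R.\ Bessonov, M.\ Luki\'c, and P.\ Yuditskii, Reflectionless canonical systems, I.\ Arov gauge and right limits, \textit{Integral Equations Operator Theory} \textbf{94} (2022). Numbering as in arXiv:2011.05261.
\bibitem{EKT} J.\ Eckhardt, A.\ Kostenko, and G.\ Teschl, Spectral asymptotics for canonical systems, \textit{J.\ Reine Angew.\ Math.} \textbf{736} (2018), 285--315.
\bibitem{HMcBR} I.\ Hur, M.\ McBride, and C.\ Remling, The Marchenko representation of reflectionless Jacobi and Schr\"odinger operators, \textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{368} (2016), 1251--1270.
\bibitem{Mar} V.A.\ Marchenko, The Cauchy problem for the KdV equation with nondecreasing initial data, in \textit{What is integrability?}, Springer, Berlin, 1991, 273--318.
\bibitem{Rembook} C.\ Remling, \textit{Spectral theory of canonical systems}, de~Gruyter Studies in Mathematics 70, Berlin/Boston, 2018.
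\bibitem{RemKrein} C.\ Remling, Reflectionless Dirac operators and matrix valued Krein functions, arXiv:2412.01599.
\bibitem{RZ} C.\ Remling and J.\ Zeng, Reflectionless Dirac operators and canonical systems, \textit{J.\ Spectr.\ Theory} \textbf{15} (2025), 1305--1336. Numbering as in arXiv:2410.20218 (October 2024).
\bibitem{Zeng} J.\ Zeng, \textit{Spectral theory of Dirac operators with measures}, PhD thesis, University of Oklahoma, 2023.
\end{thebibliography}
\end{document}
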